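\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\gal}{\mathfrak g}
\newcommand{\Gsp}{\mathbf G}
\newcommand{\Hsp}{\mathbf H}
\newcommand{\Ksp}{\mathbf K}
\newcommand{\Msp}{\mathbf M}
\newcommand{\Usp}{\mathbf U}
\newcommand{\Xsp}{\mathbf X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}

\title{The imprimitive case of Turbiner's conjecture in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
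Milson proved that a flat, planar Lie-algebraic Hamiltonian separates if
the generating algebra is imprimitive and satisfies a compactness
condition. Here the compactness condition is removed, and the theorem is
extended to Euclidean spaces and spheres of every dimension, with invariant
foliations of every codimension. The foliations that occur in these spaces
are determined completely. They are built from round spheres and orbits of
screw motions, or else they are Hopf fibrations. Separation is also proved
in hyperbolic space when the foliation has an integrable normal
distribution or one-dimensional leaves.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $\gal$ be a finite-dimensional real Lie algebra of differential
operators on a connected manifold $\Usp$ of dimension $n\geq2$, with basis
$$T_a=V_a+\eta_a,\qquad a=1,\ldots,\dim\gal.$$
The $V_a$ are vector fields, some of which may be zero, and the $\eta_a$
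are functions. An operator
\begin{equation}\label{eq:H0}
\cH_0=-\sum_{ab}C^{ab}T_aT_b+\sum_aB^aT_a,\qquad C^{ab}=C^{ba},
\end{equation}
with real constant coefficients is called Lie-algebraic. It preserves every
finite-dimensional $\gal$-module of functions, and this is the standard
source of quasi-exactly solvable spectral problems \cite{turbiner}.

If the tensor $g^*=\sum C^{ab}V_a\otimes V_b$ is positive definite, then it
is the inverse of a Riemannian metric $g$. The operator $\cH_0$ is gauge
equivalent to a Schr\"odinger operator when, locally,
$\cH_0=-\Delta+\nabla\sigma+U_*$ for some functions $\sigma$ and $U_*$. In
that case
\begin{equation}\label{eq:pot}
\cH=e^{-\sigma/2}\,\cH_0\,e^{\sigma/2}=-\Delta+U,\qquad
U=U_*+\tfrac14|\nabla\sigma|^2-\tfrac12\Delta\sigma .
\end{equation}
This article concerns the extent to which the construction forces the
equation $\cH\psi=E\psi$ to separate.

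\subsection{Turbiner's conjecture}
Turbiner conjectured that the equation always separates if $n=2$ and $g$ is
flat \cite{turbiner}. Milson \cite{milson} gave a counter-example based on
the root system $A_2$, and identified the hypothesis that rescues the
conjecture. Given a foliation, call a locally defined function {\em basic}
if it is locally constant on the leaves.

\begin{definition}
The $T_a$ act imprimitively if there is a foliation $\Lambda$, of
codimension $q$ with $0<q<n$, such that every $T_a$ takes basic functions
to basic functions.
\end{definition}

For $q=1$ this is Milson's definition. He proved that a flat, imprimitively
generated operator in two dimensions separates in Cartesian or polar
coordinates, provided that its domain lies in a homogeneous space with an
equivariant analytic compactification. The strongest extension known to me
is that of Fortin Boisvert \cite{boisvert}, who separated one variable in
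the flat case with $n=3$ and $q=1$. In addition to compactness she assumes
that, near its degenerate points, $g^*$ has a diagonal form whose entries
share no non-invertible factor. She leaves open whether this is needed, and
also the case of a foliation by curves.

Foliations by curves do bring in something new. On Euclidean
$(x,y,z)$-space put $u+iv=(x+iy)e^{-iz}$, and use $(u,v,z)$ as coordinates.
The operators
$$T_1=\partial_u,\quad T_2=\partial_v,\quad
T_3=\partial_z+v\partial_u-u\partial_v,\quad u,\quad v,\quad 1$$
span a Lie algebra, which generates the twisted oscillator
$$\cH=-T_1^2-T_2^2-T_3^2+au^2+bv^2=-\Delta+au^2+bv^2 .$$
The helices $\{u,v=\mbox{const.}\}$ form an invariant foliation, and no
family of surfaces is perpendicular to them. Nevertheless $z$ separates, as
an ignorable variable of a non-orthogonal coordinate system.

\subsection{Summary of results}
Let $\Lambda^\perp$ denote the distribution perpendicular to $\Lambda$. The
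hypotheses of the main theorem are purely local.

\begin{theorem}\label{thm:main}
Let $\cH_0$ be as in {\rm(\ref{eq:H0})}, and suppose that
\begin{itemize}\itemsep0pt
\item[\rm(i)] $\cH_0$ is gauge equivalent to a Schr\"odinger operator
$\cH=-\Delta+U$;
\item[\rm(ii)] $g$ is positive definite and has constant curvature $\kappa$;
\item[\rm(iii)] the $T_a$ act imprimitively, with foliation $\Lambda$.
\end{itemize}
Then the following statements hold near every point. In each of them $U_B$
denotes a basic function.
\begin{itemize}
\item[\rm(a)] Suppose that $\Lambda^\perp$ is integrable, as it always is
for $q=1$. Then the domain is a product $B\times\prod_iN_i$, the leaves are
the sets $\{b\}\times\prod_iN_i$, and
$$g=g_B+\sum_iw_i^2\,g_i,\qquad U=U_B+\sum_iw_i^{-2}\,U_i.$$
Here $w_i$ is a function on $B$, $g_i$ is a metric of constant curvature on
$N_i$, and $U_i$ is a function on $N_i$.

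\item[\rm(b)] Suppose that $\Lambda^\perp$ is not integrable and
$\kappa=0$. Then there are Cartesian coordinates, grouped into vectors
$(x,y,z,v_1,\ldots,v_k)$, such that the leaves are the orbits of the group
generated by the rotations of each $v_i$, the translations of $z$, and the
screw motions
$$(x,y)\mapsto(x+a,e^{\varphi(a)}y).$$
Here $\varphi\neq0$ is an injective linear map whose values are commuting
skew-symmetric matrices; $z$ and the $v_i$ may be absent. Moreover,
$$U=U_B+U_0(z)+\sum_{i=1}^k|v_i|^{-2}\,U_i(v_i/|v_i|).$$

\item[\rm(c)] Suppose that $\Lambda^\perp$ is not integrable and
$\kappa>0$. Then $\Lambda$ is part of a Hopf fibration, with fibre $S^1$,
$S^3$ or $S^7$, and $U=U_B$.

\item[\rm(d)] Suppose that $\Lambda^\perp$ is not integrable and that the
leaves are curves. Then, for any $\kappa$, the leaves are the orbits of a
Killing field, and $U=U_B$.
\end{itemize}
\end{theorem}

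In case (a) one has $\cH=\cH_B+\sum w_i^{-2}(-\Delta_i+U_i)$, where $\cH_B$
acts on $B$. The operators $-\Delta_i+U_i$ commute with each other and with
$\cH$, and the ansatz $\psi=\psi_B\prod\psi_i$ gives one equation on each
factor. In case (b) the variables $z$ and $v_i/|v_i|$ separate in the same
way, and the screw parameters are ignorable. In case (d) one variable is
ignorable. In case (c) the fibres are totally geodesic, so the Laplacian
along the fibres commutes with $\Delta$ \cite{bbb}, and hence with $\cH$.

\begin{corollary}
Assume {\rm(i)--(iii)}. If $\kappa\geq0$, or $q=1$, or $n\leq3$, then $\cH$
commutes locally with an operator of order one or two that differentiates
only along the leaves. If $n=2$, then $\cH$ separates completely; for
$\kappa=0$ it does so in Cartesian or polar coordinates.
\end{corollary}

Thus the compactness and diagonality assumptions of \cite{milson} and
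\cite{boisvert} are unnecessary. For $\kappa\geq0$ the list of foliations
is exact (Theorem \ref{thm:list}). One Riemannian case is not settled here:
$\kappa<0$, with $\Lambda^\perp$ non-integrable and leaves of dimension at
least two.

The plan of the proof is Milson's: pass to the complete space form, and
classify the foliation there. Lemma \ref{lem:trap} and Theorem
\ref{thm:dev} are versions, for arbitrary $n$, of the trapping and tiling
theorems of \cite{thesis} and \cite{boisvert}, with different proofs.
Related links between degenerate metrics and reflection groups appear in the
theory of diffusion orthogonal polynomials \cite{boz,soukhanov}. Theorem
\ref{thm:focal} is a local counterpart of the isoparametric and equifocal
properties of Riemannian foliations of complete manifolds \cite{gg88,at}.
Parts (b) and (c) use the classification of the non-singular Riemannian
foliations of $\R^n$ and $S^n$, which is quoted in Section \ref{sec:proof}.

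Section \ref{sec:local} derives the local geometry of $\Lambda$ from the
finite dimension of $\gal$. Section \ref{sec:global} continues the data to
the whole space form, where they are singular only on certain mirrors.
Section \ref{sec:fol} uses the mirrors to split round spheres off the
leaves. Section \ref{sec:conj} proves Theorem \ref{thm:main} and examines
its sharpness.

\section{The geometry of Lie-algebraic metrics}\label{sec:local}
\subsection{Preliminaries}\label{sec:prelim}
Assume (i)--(iii), and rescale so that $\kappa\in\{0,\pm1\}$. Let $\Xsp$ be
the simply connected $n$-dimensional space form of curvature $\kappa$. Let
$\cs$ and $\sn$ be the solutions of $f''+\kappa f=0$ with initial data
$(1,0)$ and $(0,1)$. A function $\ell$ on $\Xsp$ is {\em linear} if
$\Hess\ell=-\kappa\ell g$. The linear functions form a space of dimension
$n+1$, on which the constant
$$(\ell,\ell')=\ip{\nabla\ell}{\nabla\ell'}+\kappa\ell\ell'$$
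is a bilinear form. A {\em hyperplane} is the zero set of a linear function
with $(\ell,\ell)=1$.

Fix a base point in $\Usp$. Let $\mathfrak h\subset\mathfrak f\subset\gal$
be the subalgebras whose vector fields are, at that point, respectively
zero and tangent to $\Lambda$. Let $\Gsp$ be the simply connected group of
$\gal$, and $\Hsp$ the connected subgroup with algebra $\mathfrak h$. By
(ii) the $V_a$ span the tangent space. A neighborhood of the base point can
therefore be identified with a chart of the space $\Msp$ of right cosets of
$\Hsp$, in such a way that $V_a$ is the projection of the left-invariant
field $a^{\rm L}$. The $V_a$, the tensor $g^*$ and the foliation extend
analytically to $\Msp$. By analyticity the curvature is $\kappa$ wherever
$g^*$ is non-degenerate. Coordinates $x^1,\ldots,x^n$ on $\Msp$ will always
be chosen with $x^1,\ldots,x^q$ basic.

The subgroup $\Hsp$ need not be closed. In general a chart of $\Msp$ means
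a small analytic transversal to the cosets, and a map into $\Msp$ is called
analytic if it lifts locally to analytic maps into $\Gsp$. Such maps obey
unique continuation. Indeed, suppose that two lifts with a connected domain
satisfy $\gamma_1\gamma_2^{-1}\in\Hsp$ on an open set. Then
$\gamma_1\gamma_2^{-1}$ is tangent to the foliation by cosets on that set,
hence everywhere, and so it stays in $\Hsp$. No other separation property
of $\Msp$ will be used.

The operators extend as well. The functions $\eta_a=T_a(1)$ are basic. The
commutation relations say that, near the identity of $\Gsp$, one has
$\eta_a=a^{\rm L}(S)$ for some function $S$. For $b\in\mathfrak f$ the
right-invariant field $b^{\rm R}$ annihilates the $\eta_a$, and so
\begin{equation}\label{eq:char}
b^{\rm R}(S)=\beta(b),\qquad b\in\mathfrak f,
\end{equation}
where $\beta$ is constant and is a character of $\mathfrak f$. The system
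(\ref{eq:char}) is invariant under left translation by $\Hsp$. It has
analytic solutions near every point of $\Gsp$, and two solutions differ by
a basic function. Each solution gives basic functions $a^{\rm L}(S)$.
Hence every chart of $\Msp$ carries an analytic operator $\cH_0$ that
preserves basic functions, and is determined up to conjugation by a basic
function. Such a conjugation does not change $\cH$.

\subsection{Geometric consequences of imprimitivity}
Call vectors tangent to $\Lambda$ vertical, and vectors in $\Lambda^\perp$
horizontal. A superscript $v$ denotes the vertical part. A horizontal,
projectable vector field will be called basic.

For $i,j\leq q$ the functions $V_a(x^i)$, and hence the $g^{ij}$, are
basic. Thus $\Lambda$ is a Riemannian foliation wherever $g^*$ is positive
definite. The following facts are standard \cite{gwbook}; the first was
obtained for Lie-algebraic metrics in \cite{milson}.
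\begin{itemize}\itemsep0pt
\item[(R1)] If $X$ is basic, then the geodesics $\exp tX(p)$, with $p$ in a
fixed plaque, are horizontal and have a common projection.
\item[(R2)] A non-zero Jacobi field of this family of geodesics does not
vanish as long as the foliation remains non-singular.
\item[(R3)] If $X,Y$ are basic, then $|[X,Y]^v|$ is basic. This follows
from O'Neill's formula, because $\kappa$ is constant.
\item[(R4)] A vertical Killing field commutes with all basic fields.
\end{itemize}

Let $L$ be a plaque, of dimension $\nu=n-q$. For a basic field $X$ and
$v\in TL$ put $D_Xv=\nabla_vX$. Write $D_X=S_X+A_X$, where the tangential
part $S_X$ is symmetric and $A_X$ is the normal part. Define a monic
polynomial of degree $2\nu$ by
$$\chi(z,p)=\det\big((S_X-z)^2+A_X^*A_X\big)_p .$$
For real $z$ this is the Gram determinant of $D_X-z$.

\begin{theorem}\label{thm:focal}
The polynomial $\chi(z,p)$ does not depend on $p\in L$.
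\end{theorem}
\begin{proof}
One may take $|X|=1$ and $L$ small. For small $t$, the map
$h_t(p)=\exp tX(p)$ carries $L$ to a plaque $L_t$. By (R1) its velocity has
the form
$$\sum_{i\leq q}c_i(t)\nabla x^i
=\sum_{i\leq q}\sum_{ab}c_i(t)\,C^{ab}\,V_a(x^i)\,V_b .$$
The coefficients of the $V_b$ are constant on $L_t$. Hence $h_t$ is the
restriction to $L$ of the action of an element of $\Gsp$.

The contravariant metric of $L_t$ is
$$g^*_t=g^*-\sum_{i,j\leq q}\gamma_{ij}\,\nabla x^i\otimes\nabla x^j,$$
where $(\gamma_{ij})$ is the inverse of $(g^{ij})_{i,j\leq q}$. Along $L_t$
this is a constant combination of the tensors $V_a\otimes V_b$. The action
of $\Gsp$ preserves the span of those tensors. Therefore all the pull-backs
$h_t^*g^*_t$ lie in one finite-dimensional space of tensor fields along
$L$, and their determinants relative to $g_0^*$ lie in one
finite-dimensional space of functions.

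Up to parallel transport, the Jacobi equation gives
$dh_t=\cs(t)+\sn(t)D_X$. The determinant in question is thus
$$\sn(t)^{-2\nu}\,\chi(z,p)^{-1},\qquad z=-\cs(t)/\sn(t).$$
It follows that, for large $|z|$, the function $1/\chi(z,p)$ is a finite
sum of products $f_j(z)k_j(p)$. The rational functions $1/\chi(\cdot,p)$,
$p\in L$, then span a finite-dimensional space, and so all their poles lie
in one finite set. This leaves finitely many possibilities for the monic
polynomial $\chi(\cdot,p)$. By continuity it is constant on $L$.
\end{proof}

\begin{corollary}\label{cor:basic}
Let $X$ be a basic field.
\begin{itemize}\itemsep0pt
\item[\rm(1)] For real $z$, the rank of $D_X-z$ is constant on each plaque.
\item[\rm(2)] The function $\tr S_X$ is basic, and $\Delta$ preserves basic
functions.
\item[\rm(3)] The functions $U_*$ and $X\sigma$ are basic. If $\xi$ is a
vertical Killing field, then $X(\xi\sigma)=0$.
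\end{itemize}
\end{corollary}
\begin{proof}
Let $z_0$ be real. The operator $(S_X-z)^2+A_X^*A_X$ acts as $(z-z_0)^2$ on
$\ker(D_X-z_0)$. It preserves the orthogonal complement, on which it is
positive definite for $z=z_0$. So the multiplicity of $z_0$ as a root of
$\chi$ is twice the dimension of the kernel, which gives (1).

The coefficient of $z^{2\nu-1}$ in $\chi$ is $-2\tr S_X$. For basic $f$,
the function $\Delta f$ is the sum of $\tr S_{\nabla f}$ and the Laplacian
of $f$ on the local quotient. This gives (2).

Finally, $U_*=\cH_0(1)$ is basic, and for basic $f$ so is
$\ip{\nabla\sigma}{\nabla f}=\cH_0f+\Delta f-U_*f$. Hence $X\sigma$ is
basic, and (R4) gives $X(\xi\sigma)=\xi(X\sigma)=0$.
\end{proof}

\section{Continuation to the space form}\label{sec:global}
\subsection{The locus of degeneracy}
In a chart of $\Msp$ put $\delta=\det(g^{ij})$ and
$\mu^i=\sum_jg^{ij}\partial_j\log\delta$.

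\begin{lemma}\label{lem:trap}
The functions $\mu^i$ are analytic across $\{\delta=0\}$. Consequently so
are the coefficients of
$\Delta=\sum\partial_i\circ g^{ij}\partial_j-\frac12\sum\mu^i\partial_i$.
\end{lemma}
\begin{proof}
Complexify the chart. Let $m$ be a smooth point of the hypersurface
$\{\delta=0\}$, and $f$ a reduced local equation. It suffices to show that
$g^*(df,\cdot)=0$ at every such $m$. For then the $\mu^i$ are holomorphic
outside a set of codimension two, and hence everywhere.

Suppose the contrary. Choose a covector $\alpha$ at $m$ with
$g^*(\alpha,\alpha)=1$ and $g^*(df,\alpha)\neq0$. By the method of
characteristics, solve $g^*(dr,dr)=1$ with $dr_m=\alpha$. Complete $r$ to a
coordinate system $(r,y)$ by first integrals of $g^*(dr,\cdot)$. Then
$g^*=\partial_r^2+G(r,y)$, where $G$ is a holomorphic matrix of size $n-1$.

Where $\delta\neq0$, the $r$-lines are geodesics and the $\partial_{y^i}$
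are normal Jacobi fields. Their Gram matrix $h=G^{-1}$ therefore satisfies
$h_{rrr}+4\kappa h_r=0$. The $r$-line through $m$ is transverse to
$\{f=0\}$, so this equation holds on a punctured disc about $m$ in that
line. Its solutions are entire. Hence $hG=I$ also holds at $m$, contrary to
$\delta(m)=0$.
\end{proof}

\subsection{The developing map}
The next lemma is of interest when $g^*$ is degenerate at $m$.

\begin{lemma}\label{lem:ext}
Let $O$ be a chart about $m\in\Msp$. There are a neighborhood
$O'\subset O$ of $m$ and an $\epsilon>0$ with the following property. Every
germ of a local isometry $\Pi:(\Xsp,x)\to(O,m')$ with $m'\in O'$ extends to
an analytic map from the ball $B_\epsilon(x)$ into $O$.
\end{lemma}
\begin{proof}
Put $N=n+1$. Regard $\Xsp$ as the hyperplane $s=0$ in the $N$-dimensional
space form, whose metric near $\Xsp$ is $ds^2+\cs(s)^2g$. By Lemma
\ref{lem:trap} the corresponding Laplacian,
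$$\hat\Delta=\partial_s^2+n\,\frac{\cs'(s)}{\cs(s)}\,\partial_s
+\cs(s)^{-2}\Delta,$$
has analytic coefficients near $(m,0)\in O\times\R$. Let $f$ be a
coordinate function on $O$. The Cauchy--Kovalevskaya theorem gives a
solution of
$$\hat\Delta F=\tfrac14\kappa N(N-2)F,\qquad
F|_{s=0}=f,\quad \partial_sF|_{s=0}=0 .$$
Fix a polydisc about $(m,0)$ on which $F$ and the coefficients of
$\hat\Delta$ are holomorphic and bounded. Take $O'\times\{0\}$ inside the
polydisc of half the size. The constants $K_1,K_2,K_3$ below are
independent of $m'$ and $\Pi$.

Pull $F$ back by $\Pi\times{\rm id}$, and use stereographic coordinates $y$
centered at $x$, in which the metric is $(1+\kappa|y|^2/4)^{-2}|dy|^2$. The
equation for $F$ is the conformal Laplace equation, so
$$u=(1+\kappa|y|^2/4)^{1-N/2}F$$
is an ordinary harmonic function near $y=0$. Write $u=\sum u_k$, with $u_k$
homogeneous of degree $k$. Let $\|u_k\|^2$ be the mean of $u_k^2$ over the
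unit sphere.

The mean of an analytic function $\Phi$ over $\{|y|=\varrho\}$ is a power
series $\sum a_k(\Phi)z^k$ in $z=\varrho^2/(4+\kappa\varrho^2)$. Averaging
commutes with $\hat\Delta$, whose radial part is
$z(1-\kappa z)\partial_z^2+\frac N2(1-2\kappa z)\partial_z$. Comparison of
coefficients gives Pizzetti's formula,
$$a_k(\Phi)=\frac1{k!\,(N/2)_k}
\Big[\prod_{j=0}^{k-1}\big(\hat\Delta+\kappa j(j+N-1)\big)\Phi\Big](x).$$
For $\Phi=F^2$ the bracket can be computed in the polydisc, at $(m',0)$.
Apply the $k$ factors one at a time, each time shrinking the polydisc by
$1/(2k)$ of its original size. By Cauchy's estimates each factor multiplies
the supremum by at most $K_1k^2$. Since $(N/2)_k\geq k!\geq(k/e)^k$, one
obtains $|a_k(F^2)|\leq K_2^{k+1}$.

For small $\varrho$, orthogonality of spherical harmonics gives
$$\sum_k\|u_k\|^2\varrho^{2k}
=(1+\kappa\varrho^2/4)^{2-N}\sum_ka_k(F^2)\,z^k .$$
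The right side is holomorphic and uniformly bounded on a fixed disc in the
$\varrho$-plane. Hence $\|u_k\|\leq K_3^{k+1}$. Thus $u$ extends
harmonically, with uniform bounds on itself and its gradient, to a ball of
fixed radius. Setting $s=0$, every component $f\circ\Pi$ extends
analytically to a ball of fixed radius, with uniformly bounded gradient.
For small $\epsilon$ the image of $B_\epsilon(x)$ lies in $O$.
\end{proof}

\begin{theorem}\label{thm:dev}
A local isometry from $\Xsp$ onto a neighborhood of the base point extends
to an analytic map $\Pi:\Xsp\to\Msp$. At every point, $d\Pi$ takes the
contravariant metric of $\Xsp$ to $g^*$.
\end{theorem}
\begin{proof}
The second assertion persists under analytic continuation. So does the fact
that $\Pi$ is a local isometry on a dense set. By the monodromy theorem it
suffices to show that a continuation along a unit-speed path $\gamma(t)$,
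valid for $t<t_1$, also reaches $t_1$.

Let $v$ be the velocity of $\Pi\circ\gamma$, and $K$ the largest eigenvalue
of $(C^{ab})$. Every covector $\alpha$ satisfies
$$\alpha(v)^2\leq g^*(\alpha,\alpha)\leq K\sum_a\alpha(V_a)^2 .$$
By duality, the solution of $v=\sum c^a(t)V_a$ that has the least norm
satisfies $\sum(c^a)^2\leq K$. It is continuous in $t$. The curve
$\Pi\circ\gamma$ thus lifts to an integral curve of $\sum c^a(t)a^{\rm L}$
in $\Gsp$. The lift has finite length in a left-invariant Riemannian
metric. Such a metric is complete, so the lift converges as $t\to t_1$.

Apply Lemma \ref{lem:ext} to a chart about the limit. Take $t$ close to
$t_1$, and take $x$ close to $\gamma(t)$ with $d\Pi_x$ invertible. Then
$\Pi$ extends to $B_\epsilon(x)$, which contains $\gamma([t,t_1])$.
\end{proof}

The completeness of $\Gsp$ in this argument is what replaces the
compactness assumption of \cite{milson}.

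\subsection{Mirrors}
In a chart, let $J$ be the Jacobian of $\Pi$ relative to the volume form of
$\Xsp$, so that $J^2=\delta\circ\Pi$. A {\em mirror} is a hyperplane whose
reflection $s$ satisfies $\Pi\circ s=\Pi$.

\begin{proposition}\label{prop:mirror}
The mirrors form a locally finite family. Near any $x\in\Xsp$ one has
$J=J_1\ell_1\cdots\ell_r$, where the $\{\ell_j=0\}$ are the mirrors through
$x$, and $J_1$ is analytic with $J_1(x)\neq0$.
\end{proposition}
\begin{proof}
Since
$\Delta=\delta^{1/2}\sum\partial_i\circ\delta^{-1/2}g^{ij}\partial_j$, one
has
\begin{equation}\label{eq:J}
\Delta J=\tfrac12\Big(\sum_i\partial_i\mu^i\Big)J,\qquad
\ip{\nabla J}{\nabla\Pi^i}=\tfrac12\mu^iJ.
\end{equation}
Here the coefficients are composed with $\Pi$, and are analytic by Lemma
\ref{lem:trap}.

Suppose that $J$ vanishes on a piece $Z$ of an analytic hypersurface. By
uniqueness in the Cauchy problem for the first equation, $dJ\neq0$ at a
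generic point of $Z$. There $d\Pi$ has rank $n-1$, and by the second
equation its kernel is normal to $Z$. So $\Pi$ is a fold. The involution of
the fold fixes $Z$ and preserves $\Pi$. It is an isometry off $Z$, and
hence everywhere. It is therefore the reflection in a hyperplane, and by
unique continuation that hyperplane is a mirror.

Conversely, $J$ vanishes on every mirror. As $J$ is analytic and not
identically zero, the mirrors are locally finite, and
$J=J_1\ell_1\cdots\ell_r$ with $J_1$ analytic. The factor $J_1$ vanishes on
no hypersurface near $x$, since such a hypersurface would lie in some
$\{\ell_j=0\}$ and $dJ$ would vanish on it. So $J_1$ does not change sign;
say $J_1\geq0$.

The last step is an argument of Brelot and Choquet \cite{bc}. In normal
coordinates at $x$, let $P_1\geq0$ and $P_2$ be the lowest homogeneous
terms of $J_1$ and of $\ell_1\cdots\ell_r$. By (\ref{eq:J}), $P_1P_2$ is a
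harmonic polynomial. If $\deg P_1>0$, then $P_1P_2$ is orthogonal on the
unit sphere to $P_2$, which has lower degree. This is impossible, because
$\int P_1P_2^2>0$.
\end{proof}

\begin{proposition}\label{prop:log}
The form $d\sigma$ continues to a closed form on the complement of the
mirrors, defined locally up to the differential of a basic function. Near
any $x\in\Xsp$,
$$d\sigma=\sum_{j=1}^rk_j\,d\ell_j/\ell_j+df,$$
where the $k_j$ are constants and $f$ is analytic.
\end{proposition}
\begin{proof}
By Section \ref{sec:prelim} and Lemma \ref{lem:trap}, on each chart
$\cH_0=-\Delta+Y+U_*$ with $Y$ an analytic vector field. Let $\omega$ be
the 1-form on $\Xsp$ dual to $(d\Pi)^{-1}Y$. By Cramer's rule $J\omega$ is
analytic. A change of chart or gauge adds to $\omega$ the differential of a
basic function. Near the base point $\omega$ is $d\sigma$ up to such a
term, and so $\omega$ is closed everywhere.

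A closed form with a simple pole along a complex hypersurface has a
constant residue there. After subtracting the terms $k_j\,d\ell_j/\ell_j$,
one is left with a closed form that is holomorphic outside codimension two,
and hence holomorphic.
\end{proof}

\section{Global structure of the invariant foliation}\label{sec:fol}
Put $\rho^i=x^i\circ\Pi$ for $i\leq q$, and
$\Omega=d\rho^1\wedge\cdots\wedge d\rho^q$. On the dense open set
$\Xsp^\circ=\{\Omega\neq0\}$ the level sets of $\rho$ form a Riemannian
foliation, again denoted by $\Lambda$. Theorem \ref{thm:focal} holds on all
of $\Xsp^\circ$ by continuity, and therefore so do parts (1) and (2) of
Corollary \ref{cor:basic}. Part (3) holds off the mirrors.

Near every point of $\Xsp$, $|\Omega|^2$ is a function of $\rho$. A curve
in a leaf therefore cannot converge to a zero of $\Omega$, and so the
leaves in $\Xsp^\circ$ are complete. Note also that the integrability of
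$\Lambda^\perp$, the verticality of a Killing field, and the property of an
analytic function being basic are all analytic identities. Each holds
globally if it holds on an open set.

Call a mirror {\em transverse} if it meets $\Xsp^\circ$. Call a point of
$\Xsp$ {\em singular} if $\Lambda$ does not extend to an analytic foliation
near it.

\begin{lemma}\label{lem:sing}
Every singular point lies on a transverse mirror.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ vanishes on all the mirrors through $x$. Then
$\Omega=\ell_1\cdots\ell_r\,\Omega'$ with $\Omega'$ analytic. Now
$\Omega\wedge d\Pi^{q+1}\wedge\cdots\wedge d\Pi^n$ is $J$ times the volume
form, so $\Omega'(x)\neq0$ by Proposition \ref{prop:mirror}. By continuity
$\Omega'$ is decomposable and its kernel is integrable. That kernel extends
$\Lambda$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $Z=\{\ell=0\}$ be a transverse mirror. There is a basic 1-form $\phi$
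on $\Xsp^\circ$ such that $X\ell=\phi(X)\,\ell$ for all horizontal $X$. If
$\kappa\geq0$, or if $\Lambda^\perp$ is integrable, then $d\phi=0$.
\end{lemma}
\begin{proof}
Let $p\in Z\cap\Xsp^\circ$, let $L$ be the plaque through $p$, and let $X$
be basic. The reflection in $Z$ preserves $\rho$, and hence $X$. It follows
that, along $Z$, the field $X$ is tangent to $Z$ and $\nabla\ell$ is
vertical. It also follows that $D_X\nabla\ell=z\nabla\ell$ at $p$, for some
real $z$.

By Corollary \ref{cor:basic}(1), $\ker(D_X-z)$ is a sub-bundle of $TL$. It
has a section $v$ that is transverse to $Z$ at $p$, and
$$v(X\ell-z\ell)=\ip{\nabla\ell}{(D_X-z)v}-\kappa\ell\ip vX=0 .$$
Since $X\ell-z\ell$ vanishes on $Z$, it vanishes on $L$ near $p$. As $p$
varies, these plaques fill an open set. Hence the functions
$\ip{\nabla\rho^i}{\nabla\ell}/\ell$, which are analytic across $Z$, are
basic. This defines $\phi$.

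For basic $X$ and $Y$, the relation $X\ell=\phi(X)\ell$ gives
\begin{equation}\label{eq:dphi}
[X,Y]^v\,\ell=d\phi(X,Y)\,\ell .
\end{equation}
This settles the integrable case. Now let $\kappa\geq0$, and put
$T=(\nabla\ell)^v$. Then $|T|^2=1-a\ell^2$, where $a=\kappa+|\phi|^2\geq0$
is constant on leaves. The leaves are complete and $|T|\leq1$, so the
integral curve of $T$ from $p$ exists for all time. Along it
$\dot\ell=1-a\ell^2$, and therefore $|T|/\ell\to0$. Continue $X$ and $Y$
along the curve as basic fields. By (\ref{eq:dphi}),
$$|d\phi(X,Y)|\leq|[X,Y]^v|\;|T|/\ell .$$
Both $d\phi(X,Y)$ and, by (R3), $|[X,Y]^v|$ are constant on the curve. So
$d\phi$ vanishes at $p$. It then vanishes on an open set, and hence
everywhere.
\end{proof}

For the rest of this section assume that $\kappa\geq0$ or that
$\Lambda^\perp$ is integrable.

\begin{definition}
An axis is a complete totally geodesic subspace $\Sigma\subset\Xsp$, of
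codimension $m+1\geq2$, such that the infinitesimal rotations about
$\Sigma$ are vertical and $w=\sn({\rm dist}(\cdot,\Sigma))$ is basic. On
the sphere, $\Sigma$ may be a pair of antipodal points.
\end{definition}

\begin{proposition}\label{prop:axis}
A transverse mirror $Z$ either contains an axis, or is everywhere
transverse to some vertical Killing field. If $\kappa=1$, it contains an
axis.
\end{proposition}
\begin{proof}
Near a point of $Z\cap\Xsp^\circ$ write $\phi=d\log w$, with $w>0$ basic.
Then $u=\ell/w$ has a vertical gradient. Put
$$W=\Hess w+\kappa wg,\qquad \tau=\tr W,\qquad c=|\nabla w|^2+\kappa w^2,$$
and regard $W$ also as an endomorphism. In constant curvature $W$ is a
Codazzi tensor, so ${\rm div}\,W=d\tau$. By Corollary \ref{cor:basic}(2),
$\tau$ is basic.

Along a horizontal geodesic off $Z$, the function $w$ is a constant
multiple of $\ell$. Hence $W(X,X)=0$ for horizontal $X$. It follows that
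$Xc=2W(X,\nabla w)=0$. Since $c$ is also basic, it is constant, and
$W\nabla w=0$. Differentiate the last equation and use the Codazzi
property. With $R=wW$ and $\partial=w\nabla_{\nabla w}$, the result is
\begin{equation}\label{eq:ric}
\partial R=R(c-R).
\end{equation}

Next, $\ip{\nabla w}{\nabla\ell}=u|\nabla w|^2=cu-\kappa w\ell$. Taking the
gradient, and then the divergence, gives
\begin{equation}\label{eq:Wl}
W\nabla\ell=c\,\nabla u,\qquad
u\ip{\nabla\tau}{\nabla w}-\kappa\ell\tau=c\,\Delta u .
\end{equation}
From $\Delta(uw)=-n\kappa uw$ one obtains $w\Delta u=-\tau u$. The second
equation in (\ref{eq:Wl}) therefore reads
$w\ip{\nabla\tau}{\nabla w}+(c-\kappa w^2)\tau=0$, that is,
$\partial(\tr R)=0$.

Put $Q=R(c-R)$. By (\ref{eq:ric}), $\tr Q=0$ identically, and
$\partial^2Q=c^2Q-6Q^2$. Taking traces gives $\tr Q^2=0$. As $Q$ is
symmetric, $R^2=cR$. Rescale $w$ so that $c\in\{0,\pm1\}$. If $\kappa=1$,
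then $c=1$.

If $c=0$, then $R=0$. So $w$ is a linear function with $(w,w)=0$, and it
has no zeros on $\Xsp$. The Killing field
$w\nabla\ell-\ell\nabla w=w^2\nabla u$ is vertical and is everywhere
transverse to $Z$.

Let $c\neq0$. Then $w$ is not constant, and one can work near a point
$p\in Z$ where $\nabla w\neq0$. The endomorphism $P=R/c$ is an orthogonal
projection; let $m$ be its rank. Its image is vertical, because $W(X,X)=0$
for horizontal $X$. By (\ref{eq:Wl}) the image at $p$ contains
$\nabla\ell$, so $m\geq1$. Write $w=\sn r$ if $c=1$, and $w=\cosh r$ if
$c=-1$. Then $|\nabla r|=1$. The principal curvatures of a level set of
$r$, on the image of $P$ and on its complement, are
$$\frac{\cs r}{\sn r},\ \ -\kappa\frac{\sn r}{\cs r}\quad(c=1);
\qquad\qquad \tanh r,\ \ \coth r\quad(c=-1).$$
A hypersurface of $\Xsp$ with constant principal curvatures, at most two of
them distinct, is part of an umbilical hypersurface or of a tube about a
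totally geodesic subspace \cite{cartan,cecil}. From the above values, $r$
is the distance to a totally geodesic subspace $\Sigma$. The reflection in
$Z$ preserves $w$, and hence $\Sigma$.

If $c=1$, then $\Sigma$ has codimension $m+1$, and the image of $P$ is
tangent to the orbits of the rotations about $\Sigma$. Thus $\Sigma$ is an
axis. A hyperplane whose reflection preserves $\Sigma$ either contains
$\Sigma$ or is invariant under these rotations. Since $\nabla\ell$ is
tangent to the orbit at $p$, one has $\Sigma\subset Z$.

If $c=-1$, then $\Sigma$ is a hyperbolic $m$-space, and the image of $P$ is
tangent to the orbits of its group of motions ${\rm SO}_0(m,1)$. Again $Z$
is not invariant under the group. This time it follows that $Z$ is
perpendicular to $\Sigma$. Translation along a geodesic of $\Sigma$
perpendicular to $Z$ gives the required Killing field.
\end{proof}

\begin{theorem}\label{thm:fol}
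There are finitely many axes $\Sigma_1,\ldots,\Sigma_k$, with $k\geq0$.
There are a complete totally geodesic subspace $\Xsp_0$, and orthonormal
linear functions $w_1,\ldots,w_k$ on it, such that the complement of the
axes is the warped product
$$\Xsp_0^+\times_{w_1}S^{m_1}\times\cdots\times_{w_k}S^{m_k},\qquad
\Xsp_0^+=\{w_1>0,\ldots,w_k>0\}.$$
The leaves of $\Lambda$ are the products of $\prod S^{m_i}$ with the leaves
of a Riemannian foliation $\Lambda_0$, which may have dimension zero. The
foliation $\Lambda_0$ is defined and non-singular on all of $\Xsp_0$, and
the $w_i$ are basic for it.
\end{theorem}
\begin{proof}
The connected group generated by the vertical Killing fields preserves the
singular set. The orbit of a singular point is a connected analytic
submanifold, and by Lemma \ref{lem:sing} it is covered by countably many
transverse mirrors. It therefore lies in one of them, say $Z$. The second
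alternative of Proposition \ref{prop:axis} is then impossible, so $Z$
contains an axis. A point whose rotations about this axis all stay in $Z$
lies on the axis. Thus every singular point lies on an axis.

For an axis $\Sigma_i$, let $E_i$ be the space of linear functions
vanishing on it. The rotations about $\Sigma_i$ act irreducibly on $E_i$
and trivially on $E_i^\perp$. They preserve the distance to any other axis
$\Sigma_j$, because that distance is basic, and so they preserve $E_j$.
Hence $E_j\supset E_i$ or $E_j\perp E_i$. Exchanging $i$ and $j$ shows that
distinct axes have orthogonal spaces. In particular the axes are finite in
number.

Choose a unit vector $w_i\in E_i$, and let $\Xsp_0$ be the common zero set
of the spaces $E_i\cap w_i^\perp$. Polar coordinates in each $E_i$ give the
warped product. The spheres are vertical, and $\Lambda$ is non-singular off
the axes. So $\Lambda$ is the preimage of a Riemannian foliation
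$\Lambda_0$ of $\Xsp_0^+$, for which the $w_i$ are basic.

The field $\sum\nabla w_j$ is analytic on $\Xsp_0$ and is basic on
$\Xsp_0^+$, so its flow preserves $\Lambda_0$. Where $w_i=0$, the
derivative of $w_i$ along this field is $1$. The flow thus carries a
neighborhood of any boundary point of $\Xsp_0^+$ into $\Xsp_0^+$, and
pulling back extends $\Lambda_0$ analytically over the boundary. The
reflections $w_i\mapsto-w_i$ of $\Xsp_0$ are induced by rotations about the
axes, and they extend $\Lambda_0$ to the rest of $\Xsp_0$. All these
extensions agree, since on a dense set they are given by the level sets of
$\rho$.
\end{proof}

\section{The conjecture: proof and sharpness}\label{sec:conj}
\subsection{The imprimitive case}\label{sec:proof}
Two classification theorems will be used.
\begin{itemize}
\item[(E)] Up to congruence, every non-singular Riemannian foliation of a
Euclidean space consists of the orbits of an action
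$(x,y)\mapsto(x+a,e^{\varphi(a)}y)$. Here $\varphi$ is linear, and its
values are commuting skew-symmetric matrices \cite{gw01,fglt,sw}.
\item[(S)] A non-singular Riemannian foliation of a round sphere, of
positive dimension and codimension, consists of the orbits of an isometric
action of $\R$ or $S^3$, or is the Hopf fibration of $S^{15}$ by 7-spheres
\cite{lw}. If its leaves are the fibres of a Riemannian submersion, then it
is congruent to a Hopf fibration \cite{gg88,wilking}.
\end{itemize}

\begin{lemma}\label{lem:sigma}
In the setting of Theorem \ref{thm:fol}, let $\theta_i$ denote the point of
$S^{m_i}$. Then locally $\sigma=\sigma'+\sum_i\sigma_i(\theta_i)$, where
$\sigma'$ is a function on $\Xsp_0^+$.
\end{lemma}
\begin{proof}
Let $\xi$ be an infinitesimal rotation about $\Sigma_i$. It suffices to
show that $\xi\sigma$ depends on $\theta_i$ alone. Since $\xi$ is vertical,
Proposition \ref{prop:log} makes $\xi\sigma$ a single-valued meromorphic
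function on $\Xsp$. By Corollary \ref{cor:basic}(3) it is constant along
the gradient lines of $w_i$, which are the geodesics perpendicular to
$\Sigma_i$.

Choose a point of $\Sigma_i$ such that every mirror through it contains
$\Sigma_i$. Near that point,
$$\xi\sigma=\sum_jk_j\,\xi\ell_j/\ell_j+\xi f,\qquad \ell_j\in E_i .$$
The sum depends only on $\theta_i$. Hence $\xi f$ is also constant along
the perpendicular geodesics. It is continuous and vanishes on $\Sigma_i$,
so it is zero. The claim follows near the chosen point, and by analyticity
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The base point is arbitrary. It lies on no axis, since the leaves near an
axis do not form a non-singular foliation. In cases (a) and (b), Theorem
\ref{thm:fol} and Lemma \ref{lem:sigma} apply. The functions
$\ip{\nabla w_i}{\nabla\sigma'}$ are basic, so (\ref{eq:pot}) becomes
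\begin{equation}\label{eq:red}
U=(\mbox{basic})+\tfrac14|\nabla\sigma'|^2-\tfrac12\Delta_{\Xsp_0}\sigma'
+\sum_{i=1}^kw_i^{-2}\,U_i(\theta_i).
\end{equation}
It remains to treat $\Lambda_0$ and $\sigma'$.

\medskip\noindent{\em Case} (a). There is nothing more to prove if
$\Lambda_0$ has dimension zero. Otherwise, the first step is to show that
its leaves are umbilical. One has $\ip{A_Xv}Y=-\frac12\ip v{[X,Y]}=0$, so
basic fields are parallel in the normal bundle of a leaf. By the Ricci
equation the $S_X$ commute. Take a common orthonormal eigenbasis $e_j$ at a
point, with $S_Xe_j=\ip{\zeta_j}Xe_j$. As $\Lambda_0$ is non-singular on
all of $\Xsp_0$, (R2) gives
$$\cs t+\ip{\zeta_j}X\sn t\neq0$$
for all real $t$ and all unit $X$. Hence $\kappa\leq0$ and
$|\zeta_j|^2\leq-\kappa$. By the Gauss equation, the sectional curvature
$K_{ij}=\kappa+\ip{\zeta_i}{\zeta_j}$ of the leaf is negative whenever
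$\zeta_i\neq\zeta_j$.

Suppose that some $S=S_X$ is not a scalar. It is a Codazzi tensor on the
leaf, and its eigenvalues $\lambda_j$ are constant by Theorem
\ref{thm:focal}. The following computation is Cartan's \cite{cartan}. The
derivative $S_{ijl}$ is totally symmetric. The vanishing of the first and
second variations of the eigenvalues gives
$$S_{ijl}=0\ \mbox{ if }\lambda_i=\lambda_j,\qquad
S_{ii,jj}=-2\sum_{\lambda_l\neq\lambda_i}
\frac{S_{ijl}^2}{\lambda_i-\lambda_l}.$$
The Ricci identity is $S_{ii,jj}-S_{jj,ii}=(\lambda_i-\lambda_j)K_{ij}$.
For $\lambda_i\neq\lambda_j$ one therefore has
$$K_{ij}=2\sum_{\lambda_l\neq\lambda_i,\lambda_j}
\frac{S_{ijl}^2}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)} .$$
This is non-negative for adjacent eigenvalues, which is a contradiction.

So every $S_X$ is a scalar, and the scalar is basic. Choose product
coordinates $(b,y)$ on $\Xsp_0$ adapted to $\Lambda_0^\perp$ and
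$\Lambda_0$. The derivative of the leaf metric along a basic field is then
a function of $b$ times that metric. Hence the metric of $\Xsp_0$ is
$g_B+w_0(b)^2g_0(y)$, and $g_0$ has constant curvature by the Gauss
equation. By Corollary \ref{cor:basic}(3), $\partial_b\partial_y\sigma'=0$.
Thus $\sigma'=\sigma_B(b)+\sigma_0(y)$, and (\ref{eq:red}) has the required
form.

\medskip\noindent{\em Case} (b). Apply (E) to $\Lambda_0$, and let $z$
denote the coordinates along $\ker\varphi$. On the remaining coordinates
$x$ the map $\varphi$ is injective, and it is non-zero because
$\Lambda^\perp$ is not integrable. The $w_i$ are affine functions invariant
under the action, so they can be taken as coordinates in the part of
$y$-space that all $\varphi(a)$ annihilate. Replacing them by the vectors
$v_i=w_i\theta_i$ gives the stated description of $\Lambda$.

On $\Xsp_0$ the vertical Killing fields include $\partial_z$ and
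$\xi_a=\partial_{x^a}+(\varphi_ay)\cdot\partial_y$. The horizontal
distribution is spanned by the fields
$H_e=e\cdot\partial_y-\sum_a\ip{\varphi_ay}e\,\partial_{x^a}$, with $e$
constant, and
$$[H_e,H_{e'}]=-2\sum_a\ip{\varphi_ae}{e'}\,\partial_{x^a}.$$
These brackets span the $x$-directions, since $\varphi$ is injective. A
function annihilated by all horizontal fields therefore depends only on
$z$. By Corollary \ref{cor:basic}(3) this applies to $\partial_z\sigma'$
and to $\xi_a\sigma'$. Hence $\sigma'=\sigma_0(z)+\sigma''(x,y)$, and each
$\xi_a\sigma''$ is constant. Then $|\nabla\sigma''|^2$ and $\Delta\sigma''$
are invariant under the $\xi_a$, so they are basic, and (\ref{eq:red})
gives the result.

\medskip\noindent{\em Case} (d). The statement about $\Lambda$ is due to
Gromoll and Grove \cite{gg85}; here it has a short proof. Let $T$ be the
unit vertical field and $\vartheta$ the dual 1-form. Then
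$d\vartheta=\alpha\wedge\vartheta+F$, where $\alpha(X)=\tr S_X$ and
$F(X,Y)=-\vartheta([X,Y])$ are horizontal forms. Both are basic, by
Corollary \ref{cor:basic}(2) and (R3). Contracting $d^2\vartheta=0$ with
$T$ gives $d\alpha=0$. Write $\alpha=d\log w$. The field $\xi=wT$ commutes
with $T$ and with all basic fields, so it is a Killing field.

The function $\xi\sigma$ is annihilated by horizontal fields. Together with
their brackets, these span the tangent space on a dense set. Hence
$\xi\sigma$ is constant, and (\ref{eq:pot}) gives $\xi U=0$.

\medskip\noindent{\em Case} (c). If there were an axis, then the basic
function $w_1$ would attain its maximum on $\Xsp_0$ at a single point. That
point would be a leaf of $\Lambda_0$, so $\Lambda_0$ would have dimension
zero and $\Lambda^\perp$ would be integrable. Hence there are no axes. By
Theorem \ref{thm:fol} and Proposition \ref{prop:axis}, $\Lambda$ is
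non-singular on $S^n$ and no mirror is transverse.

A mirror that is not transverse coincides, near a generic point, with the
zero set of the basic function $|\Omega|^2$. It is therefore a union of
leaves. The distance to it is then constant on leaves, and so its poles are
leaves, which is impossible. Thus there are no mirrors at all, and $\Pi$ is
a local diffeomorphism.

The $V_a$ now lift to complete vector fields on $S^n$. They generate a
transitive group that preserves $\Lambda$. Each foliation listed in (S) has
a compact leaf, and so all the leaves of $\Lambda$ are compact. A holonomy
germ fixes a point of a transversal and commutes with the transitive family
of fields induced by the $V_a$, so it is the identity. The leaves are
therefore the fibres of a Riemannian submersion, and by (S) this is a Hopf
fibration.

If the fibre is $S^1$, then $U$ is basic by (d). Otherwise consider the
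restriction of $d\sigma$ to the fibres. It is globally defined by
Proposition \ref{prop:log}, and it is invariant under horizontal transport
by Corollary \ref{cor:basic}(3). On a fibre $S^3$ or $S^7$ it is exact, and
so it has a zero. Any two points of a Hopf fibration are joined by a
horizontal curve, so it vanishes identically. Thus $\sigma$ is basic, and
so is $U$.
\end{proof}

\subsection{The foliations that occur}
\begin{theorem}\label{thm:list}
Let $\kappa\geq0$. The foliations $\Lambda$ that occur under hypotheses
{\rm(i)--(iii)} are, near a generic point, exactly the following:
\begin{itemize}\itemsep0pt
\item in $\R^n$, the orbits of a product of rotation groups
${\rm SO}(m_i+1)$ and a group as in {\rm(E)}, acting on orthogonal
summands;
\item in $S^n$, the orbits of a product of groups ${\rm SO}(m_i+1)$ acting
on orthogonal summands of $\R^{n+1}$, and the Hopf fibrations.
\end{itemize}
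In particular, isoparametric hypersurfaces with three, four or six
distinct principal curvatures never occur.
\end{theorem}
\begin{proof}
Necessity was shown in the preceding proof. For the converse it suffices to
generate $\Delta$ by vector fields that preserve the foliation.

On $\R^{m+1}$ take the coordinates $v=|x|^2$ and $x^1,\ldots,x^m$. Then
\begin{equation}\label{eq:block}
\Delta=4v\,\partial_v^2+4\,\partial_v\sum_jx^j\partial_j
+\sum_j\partial_j^2+2(m+1)\,\partial_v .
\end{equation}
This is generated by the affine vector fields of the $v$-line and those of
$(x^1,\ldots,x^m)$-space, all of which preserve the spheres. For a group as
in (E), use the coordinates $x$ and $u=e^{-\varphi(x)}y$. Then
$$\Delta=\sum_j\partial_{u^j}^2
+\sum_a\big(\partial_{x^a}-(\varphi_au)\cdot\partial_u\big)^2,$$
which is generated by the affine fields in $u$ and the translations in $x$.
Direct sums of these give all the Euclidean cases.

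For a product of rotation groups on $S^n$, use the coordinates of
(\ref{eq:block}) on each rotated summand, and linear coordinates on the
fixed summand. Omitting one of the variables $v$ leaves coordinates on the
sphere. On functions of these, the spherical Laplacian is
$\Delta_{\R^{n+1}}-{\cal E}({\cal E}+n-1)$, where $\cal E$ is the Euler
field. That field belongs to the same algebra.

For a Hopf fibration, let $\gal$ consist of the projective vector fields on
$S^n$ that preserve it. This algebra contains the Lie algebra of
$\Ksp={\rm U}(m)$, ${\rm Sp}(m){\rm Sp}(1)$ or ${\rm Spin}(9)$, as the case
may be. It also contains the gradients of the basic quadratic forms. The
sums of squares over orthonormal bases of these two spaces are
$\Ksp$-invariant operators. The first is elliptic, and the second has a
non-zero horizontal symbol. The horizontal and vertical spaces are
irreducible and inequivalent under the isotropy group. Some combination of
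the two operators therefore differs from $\Delta$ by an invariant vector
field. Such a field is zero or generates the center of ${\rm U}(m)$, and so
it lies in $\gal$.
\end{proof}

\subsection{Counter-example to a weaker hypothesis}
Milson's $A_2$ operator \cite{milson} shows that (iii) cannot be omitted.
It is also not enough to assume that the vector fields $V_a$ preserve a
foliation, even if they are linearly independent over $\R$.

On $\R^3$, let $\gal$ be spanned by $\partial_x$, $\partial_y$ and the
operators
$$T_f=f\,\partial_z+f_x,$$
where $f(x,y)$ runs over the polynomials of degree at most $d$. The $T_f$
commute with one another, while $[\partial_x,T_f]=T_{f_x}$ and
$[\partial_y,T_f]=T_{f_y}$. The underlying vector fields realize $\gal$
faithfully, and they preserve the foliation $\{x=\mbox{const.}\}$. For
$\deg f<d$ a direct computation gives
$$T_f\,T_x-T_{xf}\,T_1=f_x .$$
Since $d$ is arbitrary, $-\Delta+U$ is Lie-algebraic for every polynomial
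$U(x,y)$. For this foliation, Theorem \ref{thm:main}(a) would require $U$
to be the sum of a function of $x$ and a function of $(y,z)$. The potential
$U=xy^2$ is not of that form.

\end{document}
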